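\documentclass[12pt]{amsart}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{problem}{Problem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\im}{\operatorname{im}}

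\begin{document}
\title[Faran's theorem in higher dimensions]{Prolongations of minimal rank and Faran's theorem in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F:\B^n\to\B^N$, $n\geq 3$, be a rational proper map between unit balls. The largest possible geometric rank of $F$ is $n-1$, and it first occurs for $N=n(n+1)/2$. We prove that, up to automorphisms, there are exactly two maps with this rank and this target: the quadratic Veronese map and a generalized Whitney map. This is the analogue of Faran's classification of the maps from $\B^2$ to $\B^3$, and it was known only for $n=3$. We also obtain the corresponding classification for hyperquadrics of every signature. For balls in arbitrary codimension, we show that $F$ has degree at most two if and only if its third fundamental form vanishes. The proofs rest on a description of Hermitian polynomials $A$, not assumed to be positive semidefinite, for which $A(z,\bar z)\|z\|^2$ has the least rank allowed by the leading term of $A$.
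\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $A(z,\bar z)$ be a real valued polynomial on a complex Euclidean space. Its rank is the rank of its Hermitian matrix of coefficients. It is a sum of squared moduli of holomorphic polynomials (SOS) exactly when this matrix is positive semidefinite. Following Wang, Yue and Zhou \cite{WYZ1}, we refer to $A(z,\bar z)\|z\|^2$ as the first prolongation of $A$.

Prolongations arise from the Gauss equation of a proper holomorphic map $F:\B^n\to\B^N$. Ebenfelt \cite{E} conjectured a list of the possible ranks of a prolongation which is SOS, and showed that this implies the gap conjecture of Huang, Ji and Yin. The diagonal case was treated for $n\leq 6$ in \cite{WYZ1}, and a proof of the whole conjecture is given in the preprint \cite{WYZ2}. These results identify the target dimensions in which no new map appears. They concern $N=O(n^{3/2})$.

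The underlying problem is to classify the maps up to \emph{equivalence}, that is, up to composition with automorphisms of the two balls. The basic invariant is the geometric rank $\kappa\in\{0,\dots,n-1\}$ of Huang \cite{H2}, which is recalled in Section \ref{sec:reduction}. Huang proved that
\begin{equation}\label{eq:huang}
N\geq N(n,\kappa):=n+\kappa(n-1)-\frac{\kappa(\kappa-1)}{2},
\end{equation}
and that a map with $\kappa\leq n-2$ is linear fractional on an affine subspace of dimension $n-\kappa$ through a general point. This partial linearity is a principal tool of the classification theory. It is not available for $\kappa=n-1$. By \eqref{eq:huang}, the first instance of that case is the following.

\begin{problem}\label{prob}
Classify the rational proper maps from $\B^n$ to $\B^{n(n+1)/2}$ of geometric rank $n-1$.
\end{problem}

Two such maps are the quadratic Veronese map and the generalized Whitney map,
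\begin{align*}
\Ver_n(z)&=\big((z_i^2)_{1\leq i\leq n},\ (\sqrt2\,z_iz_j)_{1\leq i<j\leq n}\big),\\
\Wh_n(z)&=\big(\Ver_{n-1}(z_1,\dots,z_{n-1}),\ z_1z_n,\dots,z_{n-1}z_n,\ z_n\big).
\end{align*}
The earlier results on Problem \ref{prob} are as follows.
\begin{itemize}
\item For $n=2$, Faran \cite{F} proved that there are three maps: $\Ver_2$, $\Wh_2$ and the cubic map $(z_1^3,\sqrt3\,z_1z_2,z_2^3)$.
\item For $n=3$, Huang, Ji and Xu \cite{HJX} showed that the degree is at most $4$.
\item For general $n$, Al Helal \cite{AH1} showed that the degree is at most $n+1$.
\item Very recently Al Helal \cite{AH2} solved the problem for $n=3$. His dimension counts use the fact that the orthogonal complement of a line in $\C^2$, or in $\PP^3$, is again a line.
\end{itemize}

In this paper we solve Problem \ref{prob} for all $n\geq3$. The algebraic input is the following rigidity property of the first prolongation.

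\begin{theorem}\label{thm:sos}
Let $A(z,\bar z)$ be a Hermitian polynomial on $\C^m$ such that $A(0)=0$ and $A\|z\|^2$ is SOS. Let $h$ be the part of $A$ of bidegree $(1,1)$, and suppose that $\kappa=\rank h\geq2$. Then
\[
\rank\big(A\|z\|^2\big)\geq \kappa m-\frac{\kappa(\kappa-1)}{2},
\]
and equality holds if and only if $A=|\psi|^2h$ for a holomorphic polynomial $\psi$.
\end{theorem}

\begin{remark}
The bound is the one that Grundmeier and Halfpap Kacmarcik \cite{GH} derived from Macaulay's estimate for a positive semidefinite $A$ of rank $\kappa$. In our situation the inequality is immediate, and the content is the equality case. No assumption is made on the rank or the signature of $A$. For $\kappa=m$ the rank in question is $m(m+1)/2$, far above the range of the SOS conjecture when $m$ is large.
\end{remark}

For $p\in\partial\B^n$, let $\Pi_p$ be the complex affine hyperplane tangent to the sphere at $p$. Let $E_k(p)\subset\C^{N+1}$ be spanned by the derivatives at $p$, of order at most $k$, of the restriction of $(1,F)$ to $\Pi_p$. Put $d_k=\max_p\dim E_k(p)$. These are the dimensions used by Lamel \cite{La} to measure degeneracy. The equality $d_2=d_1$ says that the CR second fundamental form vanishes, and it characterizes the maps of degree one \cite{H1}. The equality $d_3=d_2$ says that the \emph{third fundamental form} vanishes. Our main result is the following.

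\begin{theorem}\label{thm:main}
Let $n\geq3$, and let $F:\B^n\to\B^N$ be a rational proper map.

(A) For any $N$, one has $d_3=d_2$ if and only if $F$ has degree at most two.

(B) If $N=n(n+1)/2$ and $F$ has geometric rank $n-1$, then $F$ is equivalent to exactly one of $\Ver_n$ and $\Wh_n$.
\end{theorem}

\begin{remark}
Faran's cubic map shows that both parts fail for $n=2$. Part (B) says that this map has no counterpart in any higher dimension. Lebl \cite{Le} showed that every proper map of degree two is equivalent to a monomial map and gave normal forms, so (A) also amounts to a complete classification. For geometric rank at most two, maps with $d_3=d_2$ were studied by Cheng, Ji and Yin \cite{CJY}. Part (A) applies whenever equality holds in \eqref{eq:huang}. For $\kappa\leq n-2$ that situation was studied in \cite{JX,AHJY}, and we claim no novelty for it.
\end{remark}

The proof does not need positivity. By a hyperquadric we mean the zero set in projective space of a nondegenerate indefinite Hermitian form. For a map between hyperquadrics, $E_k(p)$ is defined as above. The map is called $2$-nondegenerate at $p$ if $\dim E_2(p)=N$.

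\begin{theorem}\label{thm:quadric}
Let $n\geq3$ and $N=n(n+1)/2$, and let $Q\subset\PP^n$ and $Q'\subset\PP^N$ be hyperquadrics of any signatures. Let $F$ be a germ of a holomorphic map at $p_0\in Q$ which sends $Q$ into $Q'$ and is CR transversal and $2$-nondegenerate at $p_0$. Then there are homogeneous coordinates on $\PP^n$ and $\PP^N$ in which both Hermitian forms are diagonal with entries $\pm1$, and $F$ is the rational map $\Ver_n$ or $\Wh_n$.
\end{theorem}

For $n=2$ the list is longer, see Lebl \cite{Le} and Reiter \cite{R}. Finally, Theorem \ref{thm:main} determines the first exception to partial linearity.

\begin{corollary}\label{cor}
Let $3\leq n\leq N\leq n(n+1)/2$, and let $F:\B^n\to\B^N$ be a proper holomorphic map which is $C^3$ up to the boundary. If $F$ has geometric rank $n-1$, then it is equivalent to $\Ver_n$ or $\Wh_n$. Whatever its rank, $F$ is linear fractional on some complex line through a general point of $\B^n$ if and only if it is not equivalent to $\Ver_n$.
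\end{corollary}

\begin{remark}
We follow the plan used for $n=3$ in \cite{AH2}: the nonlinear part of $F|_{\Pi_p}$ is a scalar function $\psi$ times a quadratic map, and $1/\psi$ is affine. The way in which $\psi$ is determined once lines are known to be mapped into planes is also taken from \cite{AH2}. The new ingredients are the identity \eqref{eq:key} and Lemma \ref{lem:zero}, which together replace the dimension counts. Reading the degree of $F$ from the hyperplanes $\Pi_p$ is an idea of Huang and Ji \cite{HJ}. The description of quadratic maps by pairs of Hermitian forms is due to Lebl \cite{Le}. We do not classify the maps of geometric rank $n-1$ with $N>n(n+1)/2$ and $d_3>d_2$.
\end{remark}

\section{Preliminaries}

In this section we fix the notation, compute the prolongation of a bilinear form, and reduce the mapping problems to a statement about ranks.

\subsection{Rank of a power series}
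Let $V=\C^m$ with $m\geq2$. We use independent variables $z\in V$ and $\zeta\in V^*$, and write
\[
g(z,\zeta)=\langle z,\zeta\rangle=z_1\zeta_1+\dots+z_m\zeta_m
\]
for the natural bilinear pairing. The rank of a convergent power series $R(z,\zeta)$ is the rank of its coefficient matrix. Let $\cW(R)$ be the space of functions of $z$ spanned by the coefficients of the monomials in $\zeta$, and define the space $\widetilde\cW(R)$ of functions of $\zeta$ in the same way. Both have dimension $\rank R$.

A nondegenerate Hermitian form on $V$ can be written as $(z,w)\mapsto\langle z,\iota w\rangle$ with an antilinear isomorphism $\iota:V\to V^*$. For the Euclidean form, $\iota w=\bar w$. Once $\iota$ is fixed, $R$ is called Hermitian if $R(z,\iota w)=\overline{R(w,\iota z)}$.

\subsection{Prolongation of a bilinear form}\label{sec:bilinear}
Let $h(z,\zeta)=\langle Hz,\zeta\rangle$, where $H$ is an endomorphism of $V$. On $V\otimes V$ consider the commuting operators
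\[
H_1=H\otimes I,\qquad H_2=I\otimes H,\qquad S=H_1+H_2.
\]
Put $V_1=\im H$ and $V_0=\ker H$. We call $h$ \emph{nonresonant} if $V=V_1\oplus V_0$ and the eigenvalues $h_1,\dots,h_\kappa$ of $H$ on $V_1$ satisfy $h_i+h_j\neq0$ for all $i,j$. In the Euclidean case every positive semidefinite $h$ is nonresonant.

For a nonresonant $h$ we always use a basis $e_1,\dots,e_m$ in which $e_1,\dots,e_\kappa$ span $V_1$, the other vectors span $V_0$, and $H$ is upper triangular. We use the dual basis in $V^*$, and identify $V_1^*$ with $\im H^t=\Span\{e_1^*,\dots,e_\kappa^*\}$. The components of $z$ and $\zeta$ in $V_1$ and $V_1^*$ are denoted by $z'$ and $\zeta'$. The operator $S$ vanishes on $V_0\otimes V_0$ and is invertible on the complement
\[
\cT=V_1\otimes V+V\otimes V_1.
\]
On $\cT$ we define
\begin{equation}\label{eq:C}
C=S^{-1}H_1H_2.
\end{equation}
This operator preserves $V_1\otimes V_1$ and vanishes on $V_1\otimes V_0$ and $V_0\otimes V_1$.

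\begin{lemma}\label{lem:bilinear}
If $h$ is nonresonant of rank $\kappa$, then
\[
\cW(hg)=\Span\{z_iz_j: 1\leq i\leq\kappa,\ 1\leq j\leq m\},\qquad \rank(hg)=\kappa m-\frac{\kappa(\kappa-1)}2.
\]
Any bilinear $h$ with $\rank(hg)=m(m+1)/2$ is nonresonant of rank $m$.
\end{lemma}

\begin{proof}
We have $hg=\frac12\langle S(z\otimes z),\zeta\otimes\zeta\rangle$. So $\cW(hg)$ is the annihilator of the kernel of $S$ on $\Sym^2V$. In the nonresonant case this kernel is $\Sym^2V_0$. In general the eigenvalues of $S$ on $\Sym^2V$ are the sums of two eigenvalues of $H$, equal or not, which gives the last assertion.
\end{proof}

\subsection{A reduction of the problem}\label{sec:reduction}
Put $m=n-1\geq 2$. Let $Q\subset\PP^n$ and $Q'\subset\PP^N$ be defined by Hermitian forms $q$ and $q'$. For spheres we take the signatures to be $(n,1)$ and $(N,1)$. Let $F$ be holomorphic near $p\in Q$ with $F(Q)\subset Q'$, and let $\widehat F$ be a holomorphic lift with values in $\C^{N+1}\setminus\{0\}$.

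Choose homogeneous coordinates such that $p=[1:0:0]$ and
\begin{equation}\label{eq:chart}
q\big((1,z,u),(1,w,v)\big)=g(z,\zeta)+u+\tau,\qquad \zeta=\iota w,\quad \tau=\bar v,
\end{equation}
where $z,w\in V$ and $u,v\in\C$. Then $\Pi_p=p^\perp=\{u=0\}$. The complexification $\{g+u+\tau=0\}$ of $Q$ has coordinates $(z,u,\zeta)$. Its real points, given by $(z,u)\in Q$ and $\zeta=\iota z$, form a maximally totally real submanifold. A holomorphic germ which vanishes at the real points is therefore zero. In particular
\begin{equation}\label{eq:r}
r:=q'\big(\widehat F(z,u),\widehat F(w,v)\big)=A(z,u;\zeta,\tau)\,(g+u+\tau)
\end{equation}
with $A$ holomorphic. CR transversality at $p$ means that the real number $A(0)$ is not zero, and we assume this from now on. For a proper map between balls, $A(0)>0$ by the Hopf lemma.

Multiply $\widehat F$ by $|A(0)|^{1/2}/A(z,u;0,0)$, and change the sign of $q'$ if $A(0)<0$. After this normalization,
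\[
A(z,u;0,0)=A(0,0;\zeta,\tau)=1.
\]
The series $a(z,\zeta)=A(z,0;\zeta,0)-1$ is Hermitian, it satisfies $a(z,0)=a(0,\zeta)=0$, and
\begin{equation}\label{eq:r0}
r(z,0;\zeta,0)=g+ag.
\end{equation}
Let $h_p$ be the bilinear part of $a$. Every monomial of $ag$ has degree at least two in both $z$ and $\zeta$, and the part of bidegree $(2,2)$ is $h_pg$. Hence
\begin{equation}\label{eq:sub}
\rank(ag)\geq\rank(h_pg).
\end{equation}
For spheres, in Huang's normal form one has $F(z,0)=(z,\phi(z),0)$ and $h_pg=\|\phi^{(2)}\|^2$, where $\phi^{(2)}$ is the quadratic part of $\phi$. Thus $h_p$ is the matrix used in \cite{H2}, and the geometric rank of $F$ is $\max_p\rank h_p$.

Let $\cL_p$ be the space of germs spanned by the components of $\widehat F(z,0)$. Its dimension is that of the linear span of $\widehat F(\Pi_p)$. Write $P_k$ for the polynomials of degree at most $k$.

\begin{lemma}\label{lem:span}
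(a) The set $\widehat F(\Pi_p)$ lies in the hyperplane $\widehat F(p)^\perp$, and $\cL_p\supset P_1\oplus\cW(ag)$.

(b) The restriction of $q'$ to $E_2(p)$ has rank $m+\rank(h_pg)$.
\end{lemma}

\begin{proof}
The first assertion says that $r(z,0;0,0)=0$. By \eqref{eq:r}, the coefficient of any monomial in $(\zeta,\tau)$ in $r(z,0;\zeta,\tau)$ belongs to $\cL_p$. The coefficients of $\tau$ and $\zeta_i$ are $1$ and $z_i$. Those of the higher monomials in $\zeta$ span $\cW(ag)$, and they vanish to second order at $0$. This proves (a).

The Gram matrix of the Taylor coefficients of $\widehat F(z,0)$ of order at most two is, by \eqref{eq:r0}, the coefficient matrix of $g+h_pg$. This proves (b).
\end{proof}

We say that $F$ is \emph{tight} at $p$ if $h_p$ is nonresonant and $\dim\cL_p=n+\rank(h_pg)$. By \eqref{eq:sub} and Lemma \ref{lem:span}(a), tightness implies
\begin{equation}\label{eq:tight}
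\rank(ag)=\rank(h_pg),\qquad \cL_p=P_1\oplus\cW(ag).
\end{equation}

\begin{proposition}\label{prop:reduction}
(a) A rational proper map between balls of geometric rank $\kappa$ has $d_2=N(n,\kappa)$. If $d_3=d_2$, then it is tight, with $\rank h_p=\kappa$, on a nonempty open subset of the sphere.

(b) A map as in Theorem \ref{thm:quadric} is tight, with $\rank h_p=m$, at all $p\in Q$ near $p_0$.
\end{proposition}

\begin{proof}
(a) On $\widehat F(p)^\perp$ the form $q'$ is positive semidefinite with kernel $\C\widehat F(p)$. So \eqref{eq:r0} has a positive semidefinite coefficient matrix. It follows that $h_p\geq0$, so $h_p$ is nonresonant. Lemmas \ref{lem:span}(b) and \ref{lem:bilinear} give
\[
\dim E_2(p)=n+\rank(h_pg)=N(n,\rank h_p).
\]
As $N(n,k)$ is strictly increasing for $0\leq k\leq m$, we get $d_2=N(n,\kappa)$.

Let $d_3=d_2$, and let $p$ belong to the open set where $\dim E_2(p)=d_2$. Extend $E_k$ to the complexification as the span of the vectors $L^\alpha\widehat F(z,u)$ with $|\alpha|\leq k$, where $L_j=\partial_{z_j}-\zeta_j\partial_u$. The minors of size $d_2+1$ formed from the generators of $E_3$ vanish at the real points, hence identically. Thus $E_3=E_2$ is a vector bundle near $(z,u,\zeta)=0$. Along $u=0$, $\zeta=0$ this bundle is preserved by all $\partial_{z_j}$, so it is constant. Therefore $\widehat F(\Pi_p)$ spans $E_2(p)$, and $F$ is tight at $p$.

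(b) For $p$ near $p_0$ we have $E_2(p)=\widehat F(p)^\perp$. On this space $q'$ has rank $N-1=m+m(m+1)/2$. So $\rank(h_pg)=m(m+1)/2$, and $h_p$ is nonresonant of rank $m$. Finally, $\dim\cL_p=N=n+m(m+1)/2$.
\end{proof}

We shall also need to pass from tangent lines of $Q$ to arbitrary lines.

\begin{lemma}\label{lem:lines}
Let $f_1,\dots,f_k$ be holomorphic on a domain $\Omega$ in the chart \eqref{eq:chart}, and let $U\subset Q\cap\Omega$ be nonempty and open. Suppose that for every $p\in U$ and every line through $p$ in $\Pi_p$, the germs at $p$ of the restrictions of the $f_j$ span a space of dimension at most $e$. Then the same bound holds on every germ of a complex line in $\Omega$.
\end{lemma}

\begin{proof}
Choose $e+1$ of the functions, and let $\Delta(z,u;\eta)$ be their Wronskian at $(z,u)$ in the direction $\eta\in\C^n$. It is holomorphic on $\Omega\times\C^n$. At a point $(z,u)\in Q$, the directions in the tangent hyperplane are $(\xi,-\langle\xi,\iota z\rangle)$ with $\xi\in V$. Thus $\Delta(z,u;(\xi,-\langle\xi,\zeta\rangle))$ vanishes at the real points over $U$, and hence for all nearby $(z,u,\zeta)$. As $\xi$ and $\zeta$ vary, the directions fill an open set. So $\Delta\equiv0$. Holomorphic functions of one variable with vanishing Wronskian are linearly dependent, and the lemma follows.
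\end{proof}

\section{A pairing without zero divisors}

In this section $h$ is nonresonant and $C$ is the operator \eqref{eq:C}. We write $v\wedge w=v\otimes w-w\otimes v$. The next lemma is proved by passing to extreme terms, in the spirit of Macaulay's reduction to monomials.

\begin{lemma}\label{lem:zero}
Let $\beta(z)$ and $\tilde\beta(\zeta)$ be holomorphic germs at $0$ with values in $V_1$ and $V_1^*$. If
\[
\big\langle C(\beta\wedge z'),\ \tilde\beta\wedge\zeta'\big\rangle
\]
is divisible by $g$, then $\beta\wedge z'\equiv0$ or $\tilde\beta\wedge\zeta'\equiv0$.
\end{lemma}

\begin{proof}
Suppose that neither vanishes. Each bihomogeneous part of a multiple of $g$ is a multiple of $g$. Replacing $\beta$ and $\tilde\beta$ by suitable homogeneous parts, we may assume that they are polynomials.

Let $\omega_1,\dots,\omega_m$ be the standard basis of $\Z^m$. Give $z_i$ and $e_i^*$ the weight $\omega_i$, and give $\zeta_i$ and $e_i$ the weight $-\omega_i$. Then $z'=\sum_{i\leq\kappa}z_ie_i$, $\zeta'$ and $g$ have weight zero, and the pairing preserves weights. Order $\Z^m$ by comparing the last coordinate in which two elements differ. This is a total order compatible with addition, and $\omega_1<\dots<\omega_m$.

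Since $H$ is upper triangular, $He_j-h_je_j$ is a sum of terms of higher weight than $e_j$. On $V_1\otimes V_1$, the operators of the form ``diagonal plus weight raising'' are closed under sums, products and inverses. Consequently, for $i,j\leq\kappa$,
\[
C(e_i\otimes e_j)=c_{ij}\,e_i\otimes e_j+(\text{terms of higher weight}),\qquad c_{ij}=\frac{h_ih_j}{h_i+h_j}\neq0.
\]

Let $\gamma$ and $\tilde\gamma$ be the lowest weights which occur in $\beta\wedge z'$ and in $\tilde\beta\wedge\zeta'$. The components of $\beta$ and $\tilde\beta$ of these weights have the form
\[
z^{\gamma}\sum_{i\leq\kappa}b_iz_ie_i,\qquad \zeta^{-\tilde\gamma}\sum_{i\leq\kappa}\tilde b_i\zeta_ie_i^*,
\]
where $z^\gamma$ and $\zeta^{-\tilde\gamma}$ are Laurent monomials and $b_i,\tilde b_i\in\C$. Their wedge products with $z'$ and $\zeta'$ are not zero. So the $b_i$ are not all equal, and the $\tilde b_i$ are not all equal.

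Put $x_i=z_i\zeta_i$. The component of weight $\gamma+\tilde\gamma$ of the given pairing is
\[
2z^\gamma\zeta^{-\tilde\gamma}D(x),\qquad D(x)=\sum_{i<j\leq\kappa}c_{ij}(b_i-b_j)(\tilde b_i-\tilde b_j)\,x_ix_j.
\]
It is divisible by $g=x_1+\dots+x_m$, because $g$ has weight zero. Hence $D$ vanishes at those points of the hyperplane $x_1+\dots+x_m=0$ which have no zero coordinate. These points are dense in the hyperplane since $m\geq2$. Evaluating at $x_i=1$, $x_j=-1$, with all other coordinates zero, we find
\[
(b_i-b_j)(\tilde b_i-\tilde b_j)=0,\qquad 1\leq i<j\leq\kappa.
\]
Choose $i,j$ with $b_i\neq b_j$. Then $\tilde b_i=\tilde b_j$. Every $b_k$ differs from $b_i$ or from $b_j$, so $\tilde b_k=\tilde b_i$ for all $k$. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:sos}}

We prove a more general statement, valid for power series and for every signature.

\begin{proposition}\label{prop:persist}
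Let $a(z,\zeta)$ be a Hermitian convergent power series with $a(z,0)=a(0,\zeta)=0$. Suppose that its bilinear part $h$ is nonresonant of rank $\kappa$, and that $\rank(ag)=\rank(hg)$. Then there is a $V_1$-valued holomorphic germ $\beta(z)=z'+O(|z|^2)$ such that
\[
a(z,\iota w)=h\big(\beta(z),\iota\beta(w)\big).
\]
If $\kappa\geq2$, then $\beta=\psi z'$ for a holomorphic germ $\psi$ with $\psi(0)=1$.
\end{proposition}

\begin{proof}
\textbf{Step 1: the series is determined by its terms of first order in $z$ and in $\zeta$.}
The quadratic parts of the elements of $\cW(ag)$ span a space containing $\cW(hg)$. The two spaces $\cW(ag)$ and $\cW(hg)$ have the same dimension. Therefore
\begin{equation}\label{eq:inj}
\text{an element of $\cW(ag)$ or of $\widetilde\cW(ag)$ with zero quadratic part is zero,}
\end{equation}
the argument for $\widetilde\cW(ag)$ being the same. Write
\[
a=\langle B(z),\zeta\rangle+O(|\zeta|^2)=\langle z,\widetilde B(\zeta)\rangle+O(|z|^2),
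\]
so that $B=Hz+O(|z|^2)$ and $\widetilde B=H^t\zeta+O(|\zeta|^2)$. The coefficient of $\zeta_j^2$ in $ag$ is $z_jB_j$. For $j>\kappa$ its quadratic part is zero, so $B_j=0$ by \eqref{eq:inj}. In the same way $\widetilde B_j=0$ for $j>\kappa$. Hence
\[
B=H\beta,\qquad \widetilde B=H^t\tilde\beta
\]
for unique germs $\beta$ and $\tilde\beta$ with values in $V_1$ and $V_1^*$, and $\beta=z'+O(|z|^2)$. Put
\[
\Phi=B\otimes z+z\otimes B\in\cT,\qquad \widetilde\Phi=\widetilde B\otimes\zeta+\zeta\otimes\widetilde B.
\]
We claim that
\begin{equation}\label{eq:schur}
2ag=\langle S^{-1}\Phi,\widetilde\Phi\rangle.
\end{equation}
The part of $2ag$ which is quadratic in $z$ is $\langle z\otimes z,\widetilde\Phi\rangle$. So the components of the symmetric tensor $\widetilde\Phi$ lie in $\widetilde\cW(ag)$. Thus, on each side of \eqref{eq:schur}, the coefficient of every monomial in $z$ lies in $\widetilde\cW(ag)$. By \eqref{eq:inj} it is enough to compare the parts which are quadratic in $\zeta$. The quadratic part of $\widetilde\Phi$ is $S^t(\zeta\otimes\zeta)$. So on both sides we get $\langle\Phi,\zeta\otimes\zeta\rangle=2\langle B,\zeta\rangle g$, and the claim is proved.

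\textbf{Step 2: an identity of Lagrange type.}
Put $s=\beta\otimes z$, $t=z\otimes\beta$, $\tilde s=\tilde\beta\otimes\zeta$ and $\tilde t=\zeta\otimes\tilde\beta$. Then $s,t\in\cT$ and
\[
\Phi=H_1s+H_2t,\qquad \widetilde\Phi=H_1^t\tilde s+H_2^t\tilde t.
\]
On $\cT$ we have $S^{-1}H_1^2=H_1-C$ and $S^{-1}H_2^2=H_2-C$. Hence
\begin{align*}
\langle S^{-1}\Phi,\widetilde\Phi\rangle
&=\langle (H_1-C)s+Ct,\tilde s\rangle+\langle Cs+(H_2-C)t,\tilde t\rangle\\
&=2h(\beta,\tilde\beta)\,g-\langle C(s-t),\tilde s-\tilde t\rangle.
\end{align*}
Only the components in $V_1\otimes V_1$ and in its dual contribute to the last term. Together with \eqref{eq:schur}, this gives
\begin{equation}\label{eq:key}
\big\langle C(\beta\wedge z'),\ \tilde\beta\wedge\zeta'\big\rangle=2\big(h(\beta,\tilde\beta)-a\big)\,g.
\end{equation}

\textbf{Step 3: conclusion.}
By Lemma \ref{lem:zero}, one of $\beta\wedge z'$ and $\tilde\beta\wedge\zeta'$ vanishes. Since $a$ is Hermitian, $\widetilde B(\iota w)=\iota B(w)$ and $H^t\iota=\iota H$. It follows that $(\iota w)'=\iota(w')$ and $\tilde\beta(\iota w)=\iota\beta(w)$. So both wedge products vanish, and \eqref{eq:key} gives $a=h(\beta,\tilde\beta)$.

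Finally let $\kappa\geq2$. The relation $\beta_1z_2=\beta_2z_1$ shows that $\psi=\beta_1/z_1$ is holomorphic. The relations $\beta_1z_j=\beta_jz_1$ then give $\beta=\psi z'$, and $\psi(0)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sos}]
Write $A\|z\|^2=\|f\|^2$ with $f$ a holomorphic polynomial map. As $A(0)=0$, the map $f$ vanishes to second order at $0$. Comparing the terms linear in $\bar z$, we get $A(z,0)=0$, and by symmetry $A(0,\bar z)=0$. Also $h\|z\|^2$ is the squared norm of the quadratic part of $f$. So $h\geq0$, and $h$ is nonresonant.

The inequality follows from Lemma \ref{lem:bilinear}, because the matrix of $h\|z\|^2$ is a submatrix of that of $A\|z\|^2$. If equality holds, Proposition \ref{prop:persist} gives $A=|\psi|^2h$. The part of $A$ linear in $\bar z$ is $\psi h$, so $\psi$ is a polynomial. Conversely, multiplication by $|\psi|^2\not\equiv0$ preserves ranks.
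\end{proof}

\section{Proof of Theorem \ref{thm:main}(A)}

In this section $n\geq3$, and $F$ is a map between hyperquadrics as in Section \ref{sec:reduction}. We assume that $F$ is tight at every point of a nonempty open set $U\subset Q$, and that $\kappa=\rank h_p$ is constant on $U$. Shrinking $U$, we may suppose that it lies in a polydisc $\Omega$ of a chart \eqref{eq:chart} on which $F$ has a holomorphic lift with nonvanishing first component.

\subsection{The map on a tangent hyperplane}

\begin{lemma}\label{lem:segre}
For every $p\in U$ there is a holomorphic germ $\psi$ with $\psi(0)=1$ such that $\cL_p\subset\psi P_2$.
\end{lemma}

\begin{proof}
By \eqref{eq:tight}, Proposition \ref{prop:persist} applies at $p$. We distinguish three cases.

\textbf{Case I: $\kappa=0$.} Here $a=0$ and $\cL_p=P_1$.

\textbf{Case II: $\kappa=1$.} We regard $\beta=z_1+O(|z|^2)$ as a scalar function. Then
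\[
\cL_p=P_1\oplus\beta\cdot\Span\{z_1,\dots,z_m\},\qquad
A(z,0;\zeta,\tau)=1+h_1\beta(z)\zeta_1+b(z)\tau+\cdots,
\]
where $b(0)=0$ and the omitted terms have order at least two in $(\zeta,\tau)$. The coefficients of $\zeta_2\tau$ and $\zeta_1\tau$ in $r(z,0;\zeta,\tau)$ are $z_2b$ and $h_1\beta+z_1b$. Both lie in $\cL_p$. Looking at their terms of degree at most one, we see that
\[
z_2b=l_2\beta,\qquad h_1\beta+z_1b=h_1z_1+l_1\beta
\]
for linear forms $l_1,l_2$. Since $z_2$ does not divide $\beta$, the first equation gives $l_2=\lambda z_2$ and $b=\lambda\beta$ for a constant $\lambda$. The second equation now reads $(h_1+\lambda z_1-l_1)\beta=h_1z_1$. Thus $\beta=\psi z_1$ with $1/\psi\in P_1$ and $\psi(0)=1$. It follows that $\cL_p\subset\psi P_2$.

\textbf{Case III: $\kappa\geq2$.} Proposition \ref{prop:persist} and Lemma \ref{lem:bilinear} give
\begin{equation}\label{eq:L}
\cL_p=P_1\oplus\psi\cdot\Span\{z_iz_j:1\leq i\leq\kappa,\ 1\leq j\leq m\}.
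\end{equation}
On a line $z=t\xi$ through $p$ in $\Pi_p$, these functions lie in the span of $1$, $t$ and $t^2\psi(t\xi)$. So the components of $\widehat F$ span a space of dimension at most three on such a line. This property does not depend on the lift or the chart, and it holds for all $p\in U$. By Lemma \ref{lem:lines}, it holds on every germ of a line in $\Omega$.

Return to a fixed $p$, and take a line $z=z^0+t\xi$ in $\Pi_p$ with $z^0$ small and $z^0_1\xi_2\neq z^0_2\xi_1$. On it, $z_1^2$, $z_1z_2$ and $z_2^2$ span the polynomials in $t$ of degree at most two. So the restriction of \eqref{eq:L} contains the three dimensional space $\psi\cdot\Span\{1,t,t^2\}$, and must be equal to it. It also contains $1$ and $t$. Hence $1/\psi$ and $t/\psi$ are polynomials in $t$ of degree at most two, which means that $1/\psi$ is affine on the line.

Thus $\partial_\xi^2(1/\psi)(z^0)=0$ for a dense set of pairs $(z^0,\xi)$, and $1/\psi\in P_1$. By \eqref{eq:L}, $\cL_p\subset\psi P_2$.
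\end{proof}

\subsection{The degree of the map}

\begin{proposition}\label{prop:degree}
The map $F$ is rational of degree at most two.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:segre}, for $p\in U$ the germ of $F|_{\Pi_p}$ at $p$ is given in homogeneous coordinates by quadratic forms.

Let $f=\widehat F_j/\widehat F_0$ be an affine component of $F$ on $\Omega$. On a line through $p$ in $\Pi_p$, it is a quotient of two polynomials of degree at most two. Equivalently, $P_2+fP_2$ restricts to a space of dimension at most five, where $P_2$ now refers to the coordinates of $\Omega$. By Lemma \ref{lem:lines} the same is true on every line. In particular $f$ is rational in each variable separately. By a theorem of Hurwitz \cite[Chapter IX]{BM}, a holomorphic function on a polydisc with this property is rational.

Write $F=[F_0:\dots:F_N]$ with homogeneous polynomials of degree $d$ without a common factor. Their common zero set has codimension at least two. So their restrictions to a Zariski general hyperplane have no common factor. The hyperplanes $\Pi_p$, $p\in U$, form a real hypersurface in the dual projective space, which is Zariski dense. Hence $F|_{\Pi_p}$ has degree $d$ for some $p\in U$, and $d\leq2$.
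\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(A)]
If $d_3=d_2$, apply Propositions \ref{prop:reduction}(a) and \ref{prop:degree}. Conversely, the spaces $E_k(p)$ do not depend on the choice of the lift. If $\deg F\leq2$, there is a lift whose third derivatives vanish, so $d_3=d_2$.
\end{proof}

\section{Proofs of Theorem \ref{thm:quadric} and Theorem \ref{thm:main}(B)}

It remains to find the quadratic maps. This is a question of linear algebra.

\begin{lemma}\label{lem:T}
Let $n\geq3$, let $T$ be an endomorphism of $\C^{n+1}$, and let $\cK$ be the kernel of $T\otimes I+I\otimes T$ on $\Sym^2\C^{n+1}$. Suppose that $\dim\cK=n$ and that $\cK\cap\Sym^2\Pi=0$ for some hyperplane $\Pi\subset\C^{n+1}$. Then $T$ is diagonalizable, and for some $\lambda\neq0$ its eigenvalues are
\[
(-\lambda,\lambda,\dots,\lambda)\qquad\text{or}\qquad(-\lambda,\lambda,\dots,\lambda,0).
\]
\end{lemma}

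\begin{proof}
Let $G_\lambda$ be the generalized eigenspaces of $T$. If $\ker(T-\lambda)$ and $\ker(T+\lambda)$ both had dimension at least two, each would contain a nonzero vector of $\Pi$. The symmetric product of these vectors would be a nonzero element of $\cK\cap\Sym^2\Pi$. Therefore $G_0$ is zero or a single Jordan block. Let $c=\dim G_0$. For the same reason, each pair $\pm\lambda$ of nonzero eigenvalues can be labelled so that $G_{-\lambda}$ is a single Jordan block, of size $b_\lambda\geq1$.

The space $\cK$ is the direct sum of the kernels on $\Sym^2G_0$ and on the spaces $G_\lambda\otimes G_{-\lambda}$, one for each pair. By the Clebsch--Gordan formula, the kernel on $\Sym^2G_0$ has dimension $\lceil c/2\rceil$. For a pair $\pm\lambda$, put $b=b_\lambda$ and take a basis $w_1,\dots,w_b$ of $G_{-\lambda}$ with $(T+\lambda)w_j=w_{j-1}$ and $w_0=0$. A tensor $\sum_j v_j\otimes w_j$ is in the kernel exactly when $v_{j+1}=-(T-\lambda)v_j$ for all $j$, where $v_{b+1}=0$. So this kernel is isomorphic to $\ker(T-\lambda)^{b}$.

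Let $e$ be the total multiplicity of the nonzero eigenvalues which belong to no pair. Then
\begin{equation}\label{eq:count}
1=n+1-\dim\cK=e+\Big\lfloor\frac c2\Big\rfloor+\sum_{\text{pairs}}\Big(b_\lambda+\dim G_\lambda-\dim\ker(T-\lambda)^{b_\lambda}\Big).
\end{equation}
If there were no pair, we would have $n=\lceil c/2\rceil\leq\lceil(n+1)/2\rceil$, which is false for $n\geq3$. Each pair contributes at least one to \eqref{eq:count}. Hence there is exactly one pair, and $b_\lambda=1$, $G_\lambda=\ker(T-\lambda)$, $e=0$ and $c\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quadric}]
By Propositions \ref{prop:reduction}(b) and \ref{prop:degree}, $F$ has a lift $\widehat F$ whose components are quadratic forms on $\C^{n+1}$. The polynomial $r(Z,Y)=q'(\widehat F(Z),\widehat F(Y))$ has bidegree $(2,2)$ and is divisible by the irreducible polynomial $q(Z,Y)$. So
\[
r(Z,Y)=q(TZ,Y)\,q(Z,Y),
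\]
where $T$ is self-adjoint with respect to $q$.

The image of $\Pi_{p_0}$ spans the hyperplane $F(p_0)^\perp$. By transversality, the image of $F$ is not contained in this hyperplane. So the $N+1$ components of $\widehat F$ are linearly independent, and they form a basis of $\cW(r)$. As in the proof of Lemma \ref{lem:bilinear}, $\cW(r)$ is the annihilator of the space $\cK$ of Lemma \ref{lem:T}. Thus
\[
\dim\cK=\frac{(n+1)(n+2)}2-(N+1)=n.
\]
Let $\Pi=p_0^\perp\subset\C^{n+1}$. The restrictions of the components to $\Pi$ span a space of dimension $N=n(n+1)/2$, that is, all quadratic forms on $\Pi$. So $\cK\cap\Sym^2\Pi=0$, and Lemma \ref{lem:T} applies.

The eigenvalues of $T$, with multiplicities, are invariant under conjugation, and $\lambda$ is the only multiple one. So $\lambda$ is real, and the eigenspaces are mutually orthogonal and nondegenerate for $q$. Choose coordinates in which $T$ is diagonal, with its entries in the order of Lemma \ref{lem:T}, and $q=\sum_{i=0}^n\epsilon_i|Z_i|^2$ with $\epsilon_i=\pm1$. Let $q_+$ be the part of $q$ on the $\lambda$-eigenspace. In the two cases of the lemma we get, respectively,
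\begin{align}
r/\lambda&=q_+^2-|Z_0|^4,& q_+&=\sum_{i=1}^{n}\epsilon_i|Z_i|^2,\label{eq:ver}\\
r/\lambda&=q_+^2-|Z_0|^4+\epsilon_n|Z_n|^2\big(q_+-\epsilon_0|Z_0|^2\big),& q_+&=\sum_{i=1}^{n-1}\epsilon_i|Z_i|^2.\label{eq:wh}
\end{align}
Let $G$ be the homogeneous quadratic lift of $(1,\Ver_n)$ in the first case, and of $(1,\Wh_n)$ in the second. Then $r=\lambda\sum_{j=0}^N\pm|G_j|^2$. The $G_j$ form another basis of $\cW(r)$, so $\widehat F=MG$ for an invertible matrix $M$. By linear independence, $q'(MX,MX)=\lambda\sum_j\pm|X_j|^2$ for all $X\in\C^{N+1}$. The matrix $|\lambda|^{-1/2}M$ gives the required coordinates on $\PP^N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(B)]
By Proposition \ref{prop:reduction}(a), $d_2=N(n,n-1)=N$. So $F$ is $2$-nondegenerate at some point of the sphere, and the preceding proof applies. Now $r$ has signature $(N,1)$. Hence the right side of \eqref{eq:ver} or \eqref{eq:wh} cannot have two positive and two negative coefficients. The coefficients of $|Z_1|^4$ and $|Z_2|^4$ are positive, and that of $|Z_0|^4$ is negative. So all the others are positive, and $\lambda>0$. It follows that $\epsilon_1=\dots=\epsilon_n$. Since $q$ has signature $(n,1)$, these signs are $+1$ and $\epsilon_0=-1$.

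The two changes of coordinates therefore belong to $U(n,1)$ and $U(N,1)$, and $F$ is equivalent to $\Ver_n$ or $\Wh_n$. These two maps are not equivalent. Indeed, $\Ver_n$ extends holomorphically to $\PP^n$, while $\Wh_n$ has the point of indeterminacy $[0:\dots:0:1]$.
\end{proof}

\section{Proof of Corollary \ref{cor}}

By \cite[Corollary 1.4]{HJX}, a proper holomorphic map from $\B^n$ to $\B^N$ with $N\leq n(n+1)/2$ which is $C^3$ up to the boundary is rational. Let $\kappa$ be the geometric rank of $F$.

If $\kappa\leq n-2$, then by Huang's theorem \cite{H2} the map is linear fractional on an affine subspace of dimension $n-\kappa\geq2$ through a general point. In this case $F$ is not equivalent to $\Ver_n$, which has geometric rank $n-1$.

If $\kappa=n-1$, then $N=n(n+1)/2$ by \eqref{eq:huang}, and Theorem \ref{thm:main}(B) shows that $F$ is equivalent to $\Ver_n$ or $\Wh_n$. The map $\Wh_n$ is affine on every line parallel to the $z_n$-axis. The map $\Ver_n$ is given by quadratic forms without a common zero on $\PP^n$, so it has degree two on every line. This proves the corollary. \qed

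\end{document}
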